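# The guarding game is E-complete on undirected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the guarding game, cops move inside a region of a graph and try to keep Robber out of it. Šámal and Valla proved that deciding the winner is E-complete on directed graphs and needs time $2^{\Omega(n/(\log n)^2)}$ on inputs of $n$ bits. We prove E-completeness on undirected graphs with freely chosen starting positions, and we show that the time complexity is $2^{\Theta(n/\log n)}$. A robber-region with four vertices suffices. More generally, we determine the complexity for every fixed connected undirected robber-region. The problem also remains E-complete on undirected graphs of maximum degree three, on directed graphs with strong components of size at most three, and in the special case known as m-Eternal Domination.

**Keywords:** pursuit game, graph guarding game, eternal domination, E-completeness, covering graph

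## 1 Introduction and motivation

A *guarding game* $(G,V_C,c)$ consists of a directed or undirected graph $G=(V,E)$, a *cop-region* $V_C\subset V$ and a number $c$ of cops. The *robber-region* is $V_R=V\setminus V_C$. First Robber chooses a vertex of $V_R$, then the cops choose vertices of $V_C$, possibly shared, and afterwards the two sides alternate. In a turn Robber, or each of the cops, stays or follows an edge. The cops never leave $V_C$. Robber wins by stepping on a vertex of $V_C$ that holds no cop, and the cops win if this never happens.

The game is a relative of Cops-and-Robber. Goldstein and Reingold [8] showed that Cops-and-Robber is EXPTIME-complete on directed graphs, and also when starting positions are prescribed. Mamino [11] proved PSPACE-hardness without these restrictions, and Kinnersley [9] proved EXPTIME-completeness.

The guarding game is due to Fomin et al. [4]. They showed that it is solvable in polynomial time when the robber-region is a path, NP-complete when it is a tree, and PSPACE-complete when it is a directed acyclic graph. Nagamochi [12] gave a polynomial algorithm for cycles and proved NP-completeness for $K_{1,3}$. On undirected graphs the game is PSPACE-hard [17], and so is the variant in which the cops are placed first [5].

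The closest work to ours is by Šámal and Valla [15]. They proved completeness for $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ on directed graphs, by a reduction that turns inputs of length $n$ into inputs of length $O(n(\log n)^2)$. They remark that one logarithm can be saved under a natural condition on the formulas they start from. A preliminary version with Stolař [14] announced the result for undirected graphs too. The final paper claims only the directed case, and describes the forcing of starting positions in undirected graphs as unfinished. It also asks what happens when the degrees, or the sizes of the strongly connected components, are bounded.

A special case of the game is *m-Eternal Domination* [7]. Here guards occupy vertices of an undirected graph, and an adversary repeatedly attacks an unoccupied vertex. After each attack every guard may move along an edge, and one guard must reach the attacked vertex. The problem is to decide whether a given number of guards can hold out forever. It is NP-hard and lies in EXPTIME, and whether it lies in PSPACE has been an open question [1, 10]; see [13] for recent work. For the different model in which only one guard moves, Virgile [18] proved EXPTIME-completeness on directed graphs and with prescribed starting positions.

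**Definition 1.** $\mathrm{Guard}$ is the set of guarding games won by the cops. For an undirected graph $H$, the problem $\mathrm{Guard}_H$ is its restriction to undirected graphs $G$ with $G[V_R]=H$.

The paper [15] works with the complement, which makes no difference for E. A graph is encoded by listing its vertices and edges, with names of $\lceil\log|V|\rceil$ bits. We assume $c\le|V|$, since otherwise the cops win trivially. Completeness always refers to log-space reductions. A class reduces to a problem *via length order* $\ell(n)$ if each of its languages has such a reduction with output length $O(\ell(n))$.

**Theorem 2.** *Let $H$ be a connected undirected graph. Then $\mathrm{Guard}_H$ is*

1. *in P if $H$ is a path or a cycle;*
2. *NP-complete if $H$ is any other tree;*
3. *PSPACE-complete if $H$ is any other graph with exactly one cycle;*
4. *E-complete if $H$ has at least two cycles. In this case E reduces to $\mathrm{Guard}_H$ via length order $n\log n$.*

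Part 1 is the result of [4, 12], and part 2 was known for $K_{1,3}$. Part 4 applies already to $K_4$ minus an edge. An undirected graph is a symmetric directed graph, so part 4 contains the main theorem of [15]. Its bound cannot be improved.

**Corollary 3.** *$\mathrm{Guard}$ can be decided in time $2^{O(n/\log n)}$. If $H$ is connected and has at least two cycles, then there is $\gamma>1$ such that every deterministic Turing machine deciding $\mathrm{Guard}_H$ takes time more than $\gamma^{n/\log n}$ for infinitely many $n$. The class E does not reduce to $\mathrm{Guard}$ via any length order $o(n\log n)$.*

The next two theorems answer the two questions of [15] mentioned above.

**Theorem 4.** *$\mathrm{Guard}$ is E-complete on undirected graphs of maximum degree three.*

Degree two gives a polynomial problem, because the robber-region then consists of paths and cycles.

**Theorem 5.** *On directed graphs whose strongly connected components have at most two vertices, $\mathrm{Guard}$ is in PSPACE. With the bound three it is E-complete, via length order $n\log n$.*

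**Theorem 6.** *m-Eternal Domination is E-complete on undirected graphs.*

By padding, every E-hard problem is EXPTIME-hard. Thus m-Eternal Domination lies in PSPACE if and only if PSPACE = EXPTIME.

Several ingredients are borrowed. Storing truth values in positions of cops, and testing clauses by threats, follows [15]. Letting Robber restart the simulation is the idea behind the reset mechanisms of [8, 9, 11]. Lemma 8 is a form of the standard link between arc consistency and trees [3]. Our equality gadget is the wheel from the classical reduction to three-dimensional matching [6].

## 2 The E-completeness proof

### 2.1 An algorithm in E, and the universal cover

A *configuration* is a multiset of $c$ vertices of $V_C$. Whether the cops can pass from one configuration to another in one turn is a bipartite matching problem. For $h\in V_R$, let $S_h$ be the set of out-neighbours of $h$ in $V_C$. The task of the cops is to end each turn with all of $S_h$ occupied, where $h$ is the position of Robber. Passing does not help Robber, since the cops can pass too.

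**Lemma 7** (essentially [15]). *$\mathrm{Guard}$ can be decided in time $2^{O(|V|)}$, and hence in time $2^{O(n/\log n)}$.*

*Proof.* There are at most $\binom{|V|+c-1}{c}\le4^{|V|}$ configurations, and backward induction takes time polynomial in the number of positions. Finally, $n\ge|V|\log|V|$. ∎

A graph *covers* an undirected graph $H$ if it has a homomorphism $\pi$ to $H$ that maps the neighbours of each vertex $v$ bijectively onto the neighbours of $\pi(v)$. We say that $v$ lies *over* $\pi(v)$. A walk in $H$ has exactly one lift starting at each vertex over its origin. For connected $H$, the *universal cover* $T$ is the tree of non-backtracking walks from a fixed base vertex, each walk lying over its last vertex.

Suppose that $G$ is undirected and $H=G[V_R]$ is connected. A *defence* assigns to each $v\in V(T)$ a configuration $D(v)\supseteq S_{\pi(v)}$, so that the configurations at adjacent vertices are one turn apart.

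**Lemma 8.** *The cops win if and only if a defence exists.*

*Proof.* Given a defence, the cops lift the walk of Robber to $T$ and play accordingly. Given a winning strategy, let $D(v)$ be the configuration it reaches when Robber starts at the base vertex and follows the walk $v$. Turns of the cops are reversible, so $D$ is a defence. ∎

### 2.2 Reduction from a network of formulas

We begin with a linear-size game in the spirit of Stockmeyer and Chandra [16]. Given relations $\to_1,\to_2$ on $\{0,1\}^k$, call a set *closed* if each of its elements has both a $\to_1$-successor and a $\to_2$-successor in the set. A string is *safe* if it lies in a closed set. The safe strings themselves form a closed set.

**Lemma 9.** *Let $L\in\mathrm E$. From a word $w$ one can compute in log-space a string $x_0\in\{0,1\}^k$, with $k=O(|w|)$, and circuits of size $O(|w|)$ for relations $\to_1,\to_2$, such that $w\in L$ if and only if $x_0$ is safe.*

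*Proof.* By [2], E is the class of languages accepted by alternating Turing machines in linear space. Take such a one-tape machine for the complement of $L$, with two successors for each non-halting state of the computation. Encode these states cell by cell, and let $x_0$ be the initial one. Define $\to_i$ as follows.

- If $x$ is existential, then $x\to_i y$ only for its $i$-th successor $y$.
- If $x$ is universal, then $x\to_i y$ for both successors $y$.
- If $x$ is rejecting, then $x\to_i x$. If $x$ is accepting, it has no successor.

Each cell of a successor depends on three cells of $x$, so linear-size circuits suffice. The states without a finite accepting tree form a closed set. By induction on the height of the tree, a state that has one lies in no closed set. ∎

An *$r$-system* consists of a set $P$ of binary strings of equal length and relations $R_1,\dots,R_r$ on $P$, all given by circuits. A nonempty set $W\subseteq P$ is *stable* if each of its elements has an $R_i$-successor and an $R_i$-predecessor in $W$, for every $i\le r$.

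**Lemma 10.** *Deciding whether an $r$-system has a stable set is NP-hard for $r=0$, PSPACE-hard for $r=1$, and E-hard for $r=2$. In the last case the system has size $O(|w|)$.*

*Proof.* For $r=0$ this is circuit satisfiability.

For $r=1$, take a deterministic polynomial-space machine that halts in fewer than $2^q$ steps, with $q$ polynomial in $|w|$. Let halting states be their own successors, and let $P$ consist of the pairs $(x,t)$ with $0\le t<2^q$. For $t<2^q-1$, the relation $R_1$ advances the state $x$ by one step and increases $t$. It takes $(x,2^q-1)$ to the initial pair $(x_0,0)$ if $x$ is accepting, and nowhere otherwise. A stable set exists exactly when $R_1$ has a cycle, that is, when the machine accepts.

For $r=2$, use Lemma 9. Let $P$ consist of the pairs $(x,j)$ with $j\in\{1,2\}$, together with two *jokers* $J_1,J_2$. The relation $R_i$ leads

- from $(x,j)$ to $(y,i)$ whenever $x\to_i y$;
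- from $J_i$ to every element of $P$;
- from $J_{3-i}$ to $(x_0,i)$.

If $x_0$ is safe, then the jokers and the pairs $(x,j)$ with safe $x$ form a stable set. Conversely, let $W$ be stable. The only $R_{3-j}$-predecessor of $(x,j)$ is a joker, so $W$ contains some $J_i$. It therefore contains the only $R_{3-i}$-successor of $J_i$, which is $(x_0,3-i)$. The strings occurring in the pairs of $W$ form a closed set, so $x_0$ is safe. ∎

Now fix a connected graph $H$. A *branch vertex* is a vertex of degree at least three. A *thread* is a non-backtracking walk $h_0\dots h_\ell$, $\ell\ge1$, whose ends are branch vertices and whose inner vertices have degree two. The inner vertices are distinct, so $\ell\le|V(H)|$. The ends may coincide, and then $h_1\ne h_{\ell-1}$.

**Definition 11.** A *network* on $H$ consists of a 3-CNF formula $\Phi_h$ for each branch vertex $h$, on disjoint sets of variables, and a list of *links* $(\theta,x,y)$. In a link, $\theta$ is a thread from some $h$ to some $g$, $x$ is a variable of $\Phi_h$, and $y$ is a variable of $\Phi_g$.

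A *solution* gives each $v\in V(T)$ over a branch vertex $h$ a satisfying assignment $\alpha_v$ of $\Phi_h$. It must satisfy $\alpha_v(x)=\alpha_{v'}(y)$ whenever $(\theta,x,y)$ is a link and a lift of $\theta$ leads from $v$ to $v'$.

**Lemma 12.** *Suppose that $H$ has a branch vertex and $|E(H)|-|V(H)|+1\ge r$. An $r$-system can be transformed into a network on $H$, of linear size, that has a solution if and only if the system has a stable set.*

*Proof.* Choose a branch vertex $u$. Take non-backtracking closed walks $a_1,\dots,a_r$ at $u$ that belong to a free basis of the fundamental group, as given by $r$ edges outside a spanning tree. Using one extra variable per gate, let $\Phi_u$ state about blocks of variables $x,y_1,\dots,y_r$ that they lie in $P$ and that $x\,R_i\,y_i$ for all $i$.

Cut each $a_i$ into threads at its visits to branch vertices. At each inner cut point, add a fresh unconstrained block to the formula of that vertex. Link consecutive blocks bit by bit along the threads, starting with $y_i$ and ending with $x$.

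Let $F$ be the directed graph on the vertices of $T$ over $u$, with an $i$-arc from the start to the end of each lift of $a_i$. Every vertex has one incoming and one outgoing $i$-arc. Since $a_1,\dots,a_r$ generate a free group freely, $F$ is an oriented forest.

In a solution, the values of the block $x$ label $F$ so that all $i$-arcs belong to $R_i$. These values therefore form a stable set. Conversely, a stable set lets us label each tree of $F$ in this way, working outwards from a root. Give all blocks along each lift of $a_i$ the label of its last vertex. This is well defined, because a vertex over a cut point occupies that position on exactly one lift of $a_i$. The result is a solution. ∎

It remains to turn a network into a game with robber-region exactly $H$. We have no spare vertices for Robber, so the edges of $H$ must both test the formulas and carry information. We will fill a cover of $H$ with cops who have to imitate Robber, and leave a binary choice at a few of its vertices.

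### 2.3 The Variable Cells and their constraints

Put $K=10|V(H)|$. We replace the variables of each $\Phi_h$ by Boolean *cells*, subject to *constraints*. Each constraint has a *direction*, which is a neighbour of $h$. Fix two neighbours $h',h''$ of $h$.

1. Create a cell for each occurrence of a variable in a clause, and one for each end of a link at that variable.
2. Each clause becomes a constraint on its own cells, with direction $h'$.
3. The cells of each variable form an equality constraint, with direction $h''$.
4. Extend each cell that represents an end of a link by a *chain* of $K$ or $K+1$ new cells. Tie each new cell to its predecessor by an equality constraint, with directions $h',h'',h',\dots$ in turn. The last cell is called a *port*.

The *wire direction* of a port is the neighbour of $h$ through which the thread of its link leaves $h$ at this end. We choose the length of the chain so that the constraint on the port has a different direction.

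The assignments satisfying all constraints at $h$ correspond to the satisfying assignments of $\Phi_h$. Every cell lies in a constraint. Its constraints and its wire direction, if it has one, use distinct neighbours of $h$, and at most two of them. So every cell has an unused direction.

**Constraint gadget.** A cell $z$ will be represented by two vertices $z^0,z^1$, its *values*. A constraint on cells $z_1,\dots,z_m$ will have $m$ *test vertices* $t_1,\dots,t_m$.

- For an equality, $t_i$ is adjacent to $z_i^0$ and $z_{i+1}^1$, with indices modulo $m$.
- For a clause, $t_1$ is adjacent to the values that satisfy the clause, and $t_2,\dots,t_m$ are adjacent to all $2m$ values.

In both cases the following holds.

> $(*)$ A choice of one value for each cell can be perfectly matched to $t_1,\dots,t_m$ if and only if it satisfies the constraint.

For a clause this is immediate. For an equality, covering $t_i$ requires that $z_i=1$ implies $z_{i+1}=1$, so all cells must agree. If they agree, a matching clearly exists.

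### 2.4 The big picture

Fix a finite cover $H^*$ of $H$ with girth greater than $K$. To obtain one, take the cover on $V(H)\times\mathbb Z_2^{E(H)}$ in which an edge $e$ flips coordinate $e$. A cycle in it projects to a non-backtracking closed walk that uses each edge an even number of times. So the girth at least doubles, and we can iterate.

The *skeleton* is the disjoint union of the following copies of $H^*$.

- For each cell at $h$ that is not a port, take a copy and identify one of its vertices over $h$ with the cell.
- For each link, take a copy and choose in it a lift $z_0\dots z_\ell$ of the thread. This path is the *wire* of the link. Identify $z_0$ and $z_\ell$ with the two ports of the link.

Cells and inner vertices of wires are *marked*. Let $t$ be an unmarked neighbour of a cell $z$. If $t$ lies over the direction of a constraint on $z$, it serves as the test vertex that $z$ contributes to this constraint. Otherwise $t$ is a *hub* of $z$. Every cell has a hub.

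By the girth condition, the vertices within distance two of the marked vertices of a copy induce a tree. Hence:

> $(**)$ In the skeleton, every hub and every test vertex has exactly one marked neighbour. The closed neighbourhoods of two such vertices can meet only in that marked neighbour.

The cop-region $\Gamma$ arises from the skeleton by replacing each marked vertex $z$ by $z^0$ and $z^1$. Its edges are as follows.

1. Edges between unmarked vertices are kept.
2. Each hub of $z$ is joined to both $z^0$ and $z^1$.
3. Test vertices are joined to values as in the constraint gadget.
4. Each edge $z_iz_{i+1}$ of a wire gives two *wire edges*, $z_i^0z_{i+1}^0$ and $z_i^1z_{i+1}^1$.

Thus a wire becomes two disjoint paths, its *rails*, whose inner vertices have no other neighbours. Every edge of $\Gamma$ still lies over an edge of $H$.

The graph $G$ consists of $H$ and $\Gamma$, with each $h\in V(H)$ joined to the set $S_h$ of all unmarked vertices over $h$. The number $c$ of cops is the number of skeleton vertices over a vertex of $H$. It does not depend on the vertex, since $H$ is connected.

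As $H^*$ is fixed, the numbers of vertices and edges of $G$ are linear in the size of the network. Like all our reductions, the construction needs only a constant number of counters, so it runs in log-space.

### 2.5 Proof of correctness

**Lemma 13.** *If the network has a solution, then the game has a defence.*

*Proof.* For $v$ over $h$, let $D(v)$ consist of $S_h$ and one value of each marked vertex over $h$. A cell takes the value that $\alpha_v$ gives to its variable. Now let $z_j$ be an inner vertex of the wire of a link $(\theta,x,y)$. The vertex $v$ occupies position $j$ on exactly one lift of $\theta$, and $z_j$ takes the common value of $x$ and $y$ at the ends of that lift.

Let $v,v'$ be adjacent vertices over $h,g$. The skeleton edges over $hg$ form a perfect matching, which we convert into a matching from $D(v)$ to $D(v')$. Edges between unmarked vertices are unchanged, and hub edges exist for both values. The two ends of an edge of a wire have received the same value. The remaining edges join the cells of a satisfied constraint to its test vertices, and $(*)$ replaces them. ∎

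For the converse, fix a defence $D$. From now on, $N[\cdot]$ denotes the closed neighbourhood in $\Gamma$.

**Lemma 14.** *Let $v$ lie over a branch vertex $h$. Then $D(v)$ consists of $S_h$ and one value of each cell at $h$, and these values satisfy all constraints at $h$.*

*Proof.* Choose a hub $b(z)$ for each cell $z$ at $h$. It is occupied in $D(v')$ for a suitable neighbour $v'$ of $v$, so $D(v)$ has a cop in $N[b(z)]$. These sets are pairwise disjoint by $(**)$. They miss $S_h$, because $z$ is the only skeleton neighbour of $b(z)$ over $h$. The number of cells at $h$ is $c-|S_h|$. So there is exactly one cop on each vertex of $S_h$, exactly one in each $N[b(z)]$, and no other cop.

Consider a constraint on $z_1,\dots,z_m$ with direction $g$. Its $m$ test vertices lie in $S_g$, so $m$ distinct cops of $D(v)$ can move to them. Apart from values of $z_1,\dots,z_m$, the set $N[t_i]$ contains only $t_i$ and its unmarked skeleton neighbours. These do not lie over $h$, and by $(**)$ they lie in no $N[b(z)]$, so they hold no cop.

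The $m$ cops therefore stand on values of $z_1,\dots,z_m$, one for each cell. By $(*)$ the constraint holds. Since every cell lies in a constraint, the lemma follows. ∎

The main point is that the cops cannot change a value while Robber walks along a thread, not even by exchanging roles.

**Lemma 15.** *Let $z_0\dots z_\ell$ be a wire over the thread $h_0\dots h_\ell$, and let $v_0\dots v_\ell$ be a lift of this thread to $T$. If $z_\ell^\varepsilon\in D(v_\ell)$, then $z_0^\varepsilon\in D(v_0)$.*

*Proof.* Fix the individual moves of the cops through $D(v_0),\dots,D(v_\ell)$, at times $0,\dots,\ell$. By Lemma 14, all cops start over $h_0$. If $\ell=1$, the only neighbour of $z_1^\varepsilon$ over $h_0$ is $z_0^\varepsilon$, and we are done.

Let $\ell\ge2$. For $1\le t\le\ell-1$, select one cop on each vertex of $S_{h_t}$, and call the other cops *spare* at time $t$. We trace a spare cop backwards.

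*The last turn.* The set $N[z_\ell^\varepsilon]$ misses $S_{h_{\ell-1}}$. So the cop who ends on $z_\ell^\varepsilon$ is spare at time $\ell-1$.

*The middle turns.* Let $1\le t\le\ell-2$, and let a cop on $y$ be spare at time $t+1$. If he was spare at time $t$, we follow him back by at most one edge. Otherwise he was the selected cop on some $s\in S_{h_t}$.

Let $s'$ be the skeleton neighbour of $s$ over $h_{t+1}$. It is unmarked, since inner vertices of wires have only marked neighbours. The cop selected on $s'$ at time $t+1$ is a different cop, and he came from some $y'\in N[s']$. As $N[s']\cap S_{h_t}=\{s\}$, he was spare at time $t$. We continue with him. The vertices $y',s',s,y$ form a walk of length at most three without wire edges.

*The first turn.* The marked vertices over $h_1$ correspond bijectively to the ports over $h_0$ with wire direction $h_1$. Values of these ports have no neighbour in $S_{h_1}$. The number of cops not on these ports is exactly $|S_{h_1}|$, so all of them are selected at time 1. Hence every cop who is spare at time 1 started on one of these ports.

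We have obtained a walk $\Pi$ to $z_\ell^\varepsilon$ from a vertex that is occupied at time 0 and is a value of a port over $h_0$ with wire direction $h_1$. This port is not $z_\ell$, since $h_0\ne h_\ell$ or $h_1\ne h_{\ell-1}$. The walk consists of $\ell$ pieces. Each piece either has length at most one, or has length at most three and contains no wire edge.

A walk that joins values of different ports and avoids wire edges is longer than $3\ell$. Indeed, different copies of $H^*$ are joined only by constraint gadgets, so such a walk has two options. It may pass through all the copies of a chain, which takes at least $K-1$ steps. Or it may, within one copy, lead from one port or its test vertex to the other port or its test vertex. By the girth condition this takes at least $K-\ell-2$ steps.

So $\Pi$ can get from another port to $z_\ell$ only by traversing a whole rail of the wire $z_0\dots z_\ell$. This uses $\ell$ wire edges, so each of the $\ell$ pieces is a single wire edge. Thus $\Pi$ is exactly a rail. It ends in $z_\ell^\varepsilon$, so it starts in $z_0^\varepsilon$. ∎

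Lemmas 14 and 15 turn a defence into a solution. Together with Lemmas 8 and 13, they show that the cops win if and only if the network has a solution.

### 2.6 Proof of the main theorem

*Proof of Theorem 2.* Part 1 is proved in [4, 12]. In parts 2, 3 and 4 the graph $H$ has a branch vertex. Hardness follows from Lemmas 10 and 12, with $r=0,1,2$ respectively, and the construction above. For $r=2$ the graph $G$ has $O(|w|)$ vertices and edges, so it is encoded by $O(|w|\log|w|)$ bits.

We turn to the upper bounds. Membership in E is Lemma 7. If $H$ is a tree, then $T=H$, and a defence is an NP certificate.

Suppose that $H$ has exactly one cycle. Then $T$ is a two-way infinite path over that cycle, with finite trees attached periodically. For $h$ on the cycle, call $(h,D)$ *good* if the tree attached at $h$ can be labelled as in a defence with $D$ at its root. This is an NP condition. Draw an arc between good pairs $(h,D)$ and $(h^+,D')$ when $h^+$ follows $h$ on the cycle and $D,D'$ are one turn apart. A defence exists exactly when this finite digraph has a two-way infinite walk, that is, a cycle. By Savitch's theorem this can be decided in polynomial space. ∎

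*Proof of Corollary 3.* The upper bound is Lemma 7. By the time hierarchy theorem, some $L\in\mathrm E$ cannot be decided in time $O(2^{|w|})$. Its reduction produces inputs of length $n$ with $n/\log n=O(|w|)$. An algorithm running in time $\gamma^{n/\log n}$ for all large $n$, with $\gamma$ close enough to 1, would decide $L$ too quickly. So would Lemma 7 combined with a reduction via length order $o(n\log n)$. ∎

## 3 Three restricted versions of the game

### 3.1 Networks on $K_4$

For Theorems 4 and 6 we use networks on $K_4$, whose threads are single edges. Let $T$ be the universal cover of $K_4$.

**Lemma 16.** *Let $L\in\mathrm E$. From $w$ one can compute in log-space 3-CNF formulas $\Phi_1,\dots,\Phi_4$ of size $O(|w|)$ on a common set $X$ of variables, and sets $X_e\subseteq X$ for the edges $e$ of $K_4$, with the following properties.*

1. *We have $w\in L$ if and only if there is a solution. Here this means assignments $\alpha_v$ satisfying $\Phi_{\pi(v)}$, for $v\in V(T)$, such that the two assignments at any edge over $e$ agree on $X_e$.*
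2. *Assignments satisfying $\Phi_h$ and $\Phi_g$ never differ in exactly one variable of $X_{hg}$.*

*Proof.* Take the network from Lemmas 10 and 12, and let $X$ contain all its variables. For each link $(hg,x,y)$, add two new variables and put them in $X_{hg}$. Require in $\Phi_h$ that both equal $x$, and in $\Phi_g$ that both equal $y$. Solutions correspond to solutions of the network, and differences on $X_{hg}$ come in pairs. ∎

### 3.2 Maximum degree three

*Proof of Theorem 4.* Start from Lemma 16.

**The robber-region.** For each $h\in V(K_4)$, take a tree $Y_h$ of maximum degree three whose root $\rho_h$ has three branches.

- The first branch has a leaf $a_x$ for each $x\in X$.
- The second branch has a leaf $b_x$ for each $x\in X$.
- The third branch has a leaf for each clause of $\Phi_h$ and for each edge of $K_4$ at $h$.

By subdividing edges, we arrange that all leaves of all four trees have the same depth $d=O(\log|w|)$ and that the parent of every leaf has degree two. For each edge $e$ of $K_4$, join the two leaves named $e$. Call the resulting graph $H'$.

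**The cop-region.** For $x\in X$ and $\varepsilon\in\{0,1\}$, let $Y(h,x,\varepsilon)$ be a copy of the subtree of $Y_h$ spanned by the root, $a_x$, $b_x$, the three edge leaves, and the leaves of the clauses satisfied by $x=\varepsilon$. Glue these trees as follows.

- For each $h$ and $x$, identify the two copies of $a_x$, and likewise of $b_x$.
- Identify all copies of each clause leaf. If there are three, also identify the parents of two of them.
- If $e=hg$ and $x\in X_e$, join the copies of the leaf $e$ in $Y(h,x,\varepsilon)$ and $Y(g,x,\varepsilon)$, for each $\varepsilon$.
- If $e=hg$ and $x\notin X_e$, identify the two copies of $e$ belonging to $(h,x)$, do the same for $(g,x)$, and join the two resulting vertices.

Finally, join each leaf $a_x$, $b_x$ and each clause leaf of $H'$ to its unique copy, and put $c=|X|$. All degrees are at most three, and the graph has $O(|w|\log|w|)$ vertices. The universal cover of $H'$ arises from $T$ by replacing each $v$ with a copy of $Y_{\pi(v)}$.

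**Correctness.** Suppose that a solution exists. When Robber is on a vertex $y$ of the copy of $Y_h$ that replaces $v$, put the cop of $x$ on the vertex of $Y(h,x,\alpha_v(x))$ nearest to $y$. Moves inside a tree are then legal. Moves between trees are legal because neighbouring assignments agree on $X_e$. When Robber is on $a_x$, $b_x$ or a clause leaf, its copy is occupied. So this is a defence.

Conversely, take a defence and its configuration at a lift of $\rho_h$. It has a cop within distance $d$ of the copy of each $a_x$, each $b_x$ and each clause leaf of $Y_h$. The ball of radius $d$ around the copy of $a_x$ consists of two paths, leading to the roots of $Y(h,x,0)$ and $Y(h,x,1)$. These $c$ balls are disjoint, so each contains exactly one cop and there is no other cop. The same holds for the leaves $b_x$. Balls of the two kinds meet only in roots. Hence the cops stand on roots, one for each $x$, and define an assignment.

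The cop-region maps homomorphically to $H'$. The shortest paths in $H'$ from $\rho_h$ to a clause leaf of $Y_h$, and from $\rho_h$ to $\rho_g$, are unique and have lengths $d$ and $2d+1$. A cop who makes the corresponding journey in that many turns must therefore project onto that path.

By the gluing rules, the first journey is possible only from the root of a tree $Y(h,x,\varepsilon)$ such that $x=\varepsilon$ satisfies the clause. The second journey preserves $x$, and it preserves $\varepsilon$ if $x\in X_{hg}$. So the assignments form a solution. Lemmas 7 and 8 finish the proof. ∎

### 3.3 Small strongly connected components

*Proof of Theorem 5.* For the upper bound it suffices that each strong component of the robber-region is a single vertex or a directed cycle. Consider positions $(h,D)$ with Robber to move. Call such a position *admissible* if $D\supseteq S_h$ and, whenever Robber moves to another component of the robber-region, the cops can answer with a position won for them.

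In a one-vertex component, the won positions are the admissible ones. In a cycle, a position is won exactly when it starts an infinite play of admissible positions in which Robber keeps going round the cycle. By Savitch's theorem this is decidable in polynomial space, given a subroutine for the later components. The recursion has depth at most $|V|$, so the total space is polynomial.

For hardness, use Lemma 9. Let $\Phi$ be a linear-size 3-CNF formula, with gate variables, stating that $x\to_1y_1$ and $x\to_2y_2$.

**Lanes.** Each variable of $\Phi$ has a *lane*, which is a directed 2-cycle on its two values. For each $p\in\mathbb Z_3$, $\delta\in\{1,2\}$, $j\le k$ and $\varepsilon\in\{0,1\}$ there is one more lane, the *lock* $(p,\delta,j,\varepsilon)$. It has three vertices $A,O,B$ and all arcs between them except $A\to B$. The lanes belong to $V_C$, and $c$ is their number.

**Demands.** The robber-region contains a complete digraph on $\mathbb Z_3$. To *demand* a set $U$ of lane vertices at $p\in\mathbb Z_3$, we add vertices $q\in V_R$ and $q'\in V_C$, arcs $p\to q\to q'$, and arcs from $U$ to $q'$. This is the blocker gadget of [15]. At each $p$ we demand:

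1. every lane, twice;
2. for each clause of $\Phi$, the set of values satisfying it;
3. for each lock $(p,\delta,j,\varepsilon)$, the set consisting of its vertex $A$ and the value $1-\varepsilon$ of $y_\delta[j]$;
4. for each lock $(p-\delta,\delta,j,\varepsilon)$, the set consisting of its vertex $B$ and the value $\varepsilon$ of $x[j]$.

Finally, add a vertex $s\in V_R$ with arcs to $1\in\mathbb Z_3$ and to the vertex $A$ of every lock $(0,1,j,x_0[j])$. The graph has linear size, and its strong components have at most three vertices.

**Correctness.** Consider a position won for the cops, with Robber on $p$ and to move. Each demand at $p$ has a cop in $U\cup\{q'\}$. The demands of type 1 give two families of $c$ disjoint sets, and force exactly one cop into each lane. So every demanded set is occupied, and the cops encode a satisfying assignment of $\Phi$.

Let Robber move to $p+\delta$, and put $\varepsilon=y_\delta[j]$. The cop of the lock $(p,\delta,j,\varepsilon)$ stands on $A$ by type 3, so he cannot reach $B$. By type 4, the new value of $x[j]$ is $\varepsilon$. Thus the new $x$ is the old $y_\delta$, and the strings $x$ occurring in won positions form a closed set. If Robber starts on $s$ and moves to $1$, the same argument forces $x=x_0$. So if the cops win, $x_0$ is safe.

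Conversely, suppose that $x_0$ is safe. While Robber is on $p$, the cops encode a safe $x$, safe successors $y_1,y_2$ and the gate values. The cop of the lock $(p',\delta,j,\varepsilon)$ stands

- on $A$ if $p'=p$ and $y_\delta[j]=\varepsilon$;
- on $B$ if $p'+\delta=p$ and $x[j]\ne\varepsilon$;
- on $O$ otherwise.

All demands are met. When Robber moves to $p+\delta$, the cops take $y_\delta$ as the new $x$, and no cop has to move from $A$ to $B$. When Robber enters a vertex $q$, a cop blocks $q'$ forever.

The cops begin with $x=x_0$. If Robber starts on $s$, they use the configuration for $p=1$, except that the cops of the locks $(0,1,j,x_0[j])$ begin on $A$. If he starts on a vertex $q$, they occupy $q'$. In every case the cops win. ∎

### 3.4 Eternal Domination

*Proof of Theorem 6.* The problem is a special case of $\mathrm{Guard}$, obtained by attaching a clique of robber vertices by a perfect matching [15]. So it lies in E. For hardness, start from Lemma 16 and add the clauses $x\vee\neg x$, for all $x\in X$, to every $\Phi_h$.

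**Lanes.** The *lane* of $x\in X$ has eight *values* $(h,x,\varepsilon)$, a *centre* $u_x$ and a vertex $z_x$. Both $u_x$ and $z_x$ are adjacent to all other vertices of the lane. For $h\ne g$, the values $(h,x,\varepsilon)$ and $(g,x,\varepsilon')$ are adjacent if $\varepsilon=\varepsilon'$ or $x\notin X_{hg}$.

**Outer vertices.** These are $m_0,m_1,\dots,m_4$ and one vertex for each clause of each $\Phi_h$. They are pairwise adjacent, except that $m_h$ is not adjacent to the clauses of $\Phi_h$. Each $m_i$ is adjacent to all values and all centres. A clause of $\Phi_h$ is adjacent to $(h,x,\varepsilon)$ if $x=\varepsilon$ satisfies it.

There are $|X|+1$ guards. The argument works whether or not guards may share a vertex.

**From a strategy to a solution.** Every configuration of a winning strategy is dominating. Consider one that contains $m_h$ with $h\ge1$. The closed neighbourhoods of the vertices $z_x$ are the lanes, so each lane holds exactly one guard and no other outer vertex is occupied. The clauses of $\Phi_h$, including those of the form $x\vee\neg x$, must then be dominated from values. So the guards in the lanes stand on values $(h,x,\alpha(x))$, where $\alpha$ satisfies $\Phi_h$.

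Now attack $m_g$, where $g\ge1$ and $g\ne h$. We obtain an assignment $\alpha'$ satisfying $\Phi_g$. Different lanes are not adjacent, and only one guard was outside them. So in all lanes but at most one, the new value is reached from the old value along an edge. Hence $\alpha$ and $\alpha'$ differ in at most one variable of $X_{hg}$, and by Lemma 16 they differ in none. Labelling $T$ outwards from a root gives a solution.

**From a solution to a strategy.** Let $W_h$ be the set of assignments that the solution uses over $h$. The guards use three kinds of configuration.

- $A(h,\alpha)$, for $\alpha\in W_h$: the vertex $m_h$ and the values $(h,x,\alpha(x))$.
- $B(q)$, for a clause $q$ or for $q=m_0$: the vertex $q$ and all centres.
- $C(y)$, for a lane vertex $y$: the vertices $m_0$ and $y$, and the centres of the other lanes.

Each has one outer guard and one guard in every lane. The outer guard can always move to $m_0$, and every other guard can move to his centre.

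*An attack on a vertex $y$ in the lane of $x$* is answered by $C(y)$. This is direct if the guard of that lane can reach $y$. Otherwise he stands on a value, $y$ is a value, and the outer guard is on some $m_i$. The outer guard then moves to $y$, and the guard of the lane moves to $m_0$.

*An attack on a clause $q$ or on $q=m_0$* is answered by $B(q)$. This is direct unless the configuration is $A(h,\alpha)$ and $q$ is a clause of $\Phi_h$. In that case a guard on a value satisfying $q$ moves to $q$, and the outer guard moves to the centre of that lane.

*An attack on $m_g$, $g\ge1$,* is answered by some $A(g,\alpha')$. From $A(h,\alpha)$, choose $\alpha'\in W_g$ agreeing with $\alpha$ on $X_{hg}$, and move directly. From the other configurations, choose any $\alpha'\in W_g$. The move is direct except in two cases:

- the configuration is $C(y)$, where $y$ is a value in the lane of some $x$;
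- the configuration is $B(q)$, where $q$ is a clause of $\Phi_g$. Here choose $x$ such that $x=\alpha'(x)$ satisfies $q$.

In both cases the outer guard moves to $(g,x,\alpha'(x))$, and the guard in the lane of $x$ moves to $m_g$.

The guards can thus answer every sequence of attacks. ∎

## Further questions

Theorem 2 identifies the fixed connected undirected robber-regions for which the game lies in PSPACE, provided that PSPACE differs from EXPTIME. Is there a similar classification for fixed directed robber-regions?

For maximum degree three, our reduction has length order $n(\log n)^2$, and we do not know whether this is optimal. We also do not know the complexity of the game on planar graphs or on graphs of bounded treewidth.
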